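\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[]{The least number of qubits in a triangular color code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a triangular color code of distance $d$ on an arbitrary planar lattice. We show that if its checks have weight at most $12$, then it has at least $(d^2+2d-1)/2$ qubits, and that if they have weight at most $6$, then it has at least $(3d^2+1)/4$ qubits. Hence the square-octagon and the hexagonal color codes are exactly optimal in these two classes, for every distance. Some restriction on the weights is necessary: the first bound fails for checks of weight $20$. For checks of weight at most $w$, the best ratio of the number of qubits to $d^2$ lies between constant multiples of $w^{-1}$ and $w^{-1/5}$.
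\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected cubic graph embedded in the sphere, possibly with multiple edges. Suppose its faces are colored with three colors so that the two sides of every edge have different colors, and fix a vertex, denoted $\infty$. We call the other vertices \emph{qubits} and write $n$ for their number. The faces that do not contain $\infty$ are the \emph{checks}, and the \emph{weight} $|f|$ of a check $f$ is its number of vertices. The \emph{triangular color code} of $(G,\infty)$, introduced by Bombin and Martin-Delgado \cite{BM1}, is the quantum stabilizer code with one $X$-type and one $Z$-type generator supported on each check. It encodes one logical qubit. Its \emph{distance} $d$ is the least size of an odd set of qubits meeting every check in an even number of vertices, and this description is all the quantum coding theory we will need.

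Two families of such codes are standard. For every odd $d\geq3$, the hexagonal (or 6.6.6) code has distance $d$, checks of weight at most $6$, and $(3d^2+1)/4$ qubits. The square-octagon (or 4.8.8) code has distance $d$, checks of weight at most $8$, and $(d^2+2d-1)/2$ qubits (see \cite[Section III.A]{LAR}). For $d=3$ both are Steane's seven-qubit code.

How few qubits can a color code of distance $d$ have? Bombin and Martin-Delgado \cite{BM2} studied this question for regular lattices. Landahl, Anderson and Rice \cite{LAR} compared the three uniform tilings that carry a color code, and on that basis described the square-octagon family as the most economical one. The graph $G$, however, need not be uniform or periodic, and need not resemble a piece of the Euclidean plane. Our first theorem says that none of this freedom saves a single qubit, even if the checks are allowed to be somewhat heavier.

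\begin{thm}\label{twelve}
A triangular color code of distance $d$ whose checks have weight at most $12$ has
$$n\geq\frac{d^2+2d-1}{2}.$$
\end{thm}

The same argument shows that the hexagonal code cannot be improved without using checks of weight $8$ or more:

\begin{thm}\label{six}
A triangular color code of distance $d$ whose checks have weight at most $6$ has
$$n\geq\frac{3d^2+1}{4}.$$
\end{thm}

\noindent By the examples above, both bounds are attained for every odd $d$.

The general lower bounds known so far concern the order of growth. Bravyi, Poulin and Terhal \cite{BPT} proved that $kd^2=O(n)$ for codes with $k$ logical qubits whose checks are local in the Euclidean plane, and Delfosse \cite{Del} proved a version with a logarithmic correction for surface and color codes on surfaces of higher genus. The problem of finding the best constant is discussed in \cite{KPEB} and \cite{Shu}. Recently Derks et al.\ \cite{DBW}, noting that the optimal encoding of a color code of given distance is unknown, determined the best rate $k/n$ at distances $3$ and $4$ for codes with color boundaries on surfaces of non-negative Euler characteristic. Theorems \ref{twelve} and \ref{six} treat the complementary regime, with one logical qubit and arbitrary distance. For $d\leq5$ the bound of Theorem \ref{twelve} is known to hold for all CSS codes (see \cite{AF}).

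The proof uses the distances to the three sides of the code to map the qubits to the plane, and then estimates the area that gets covered. This use of distance functions goes back to the inequality of Besicovitch \cite{Bes} and its variants \cite[Section 7]{Gro}. The sharp constants come from the way the area is divided up. The graph $G$ is bipartite, and we cut out a triangle around each vertex in the class of $\infty$. Such a triangle can have area $3/2$, but only when it is negatively oriented, and otherwise its area is at most $1/2$. What remains of a check $f$ is a closed walk of a chess king with $|f|/2$ moves. For $4\leq|f|\leq 12$ this walk encloses area at most $|f|/2-2$, and Euler's formula controls the sum of these numbers.

Heavier checks can be allowed at an explicit price:

\begin{cor}\label{excess}
Every triangular color code of distance $d$ satisfies
$$n\geq\frac{d^2+2d-1}{2}-\frac1{24}\sum_{|f|\geq14}(|f|-8)^2,$$
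where the sum is over the checks of weight at least $14$.
\end{cor}

\noindent\textbf{Heavy checks.}
We next ask what can be gained by raising the weights. Nothing is gained unless they are raised in all three colors:

\begin{thm}\label{onecolor}
Suppose that in a triangular color code of distance $d$ all checks of one of the three colors have weight at most $8$. Then $n\geq(d^2+2d-1)/2$, whatever the weights of the other checks.
\end{thm}

On the other hand, the square-octagon codes are not optimal among all triangular color codes. Let $c(w)$ denote the infimum of $n/d^2$ over the triangular color codes whose checks have weight at most $w$. Theorems \ref{twelve} and \ref{six} give
$$c(6)=\frac34\qquad\text{and}\qquad c(8)=c(10)=c(12)=\frac12.$$

\begin{thm}\label{heavy}
There is a triangular color code of distance $15$ with checks of weight at most $20$ and with $119$ qubits, whereas the square-octagon code of distance $15$ has $127$. Moreover $c(24)\leq 7/18$, and for all $w\geq12$
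$$\frac{12}{w+14}\leq c(w)\leq\frac{2}{w^{1/5}}.$$
\end{thm}

\begin{remark}
The examples in Theorem \ref{heavy} come from the standard operation of concatenating codes \cite{KL}. We claim no novelty for the observation that concatenation preserves the class of triangular color codes; for the Steane code compare \cite{PTB}. Throughout the paper $n$ counts data qubits only and $d$ is the distance of the code, not that of a circuit measuring its checks.
\end{remark}

In Section \ref{background} we collect basic facts about color codes and winding numbers. Section \ref{sectionproof} contains the construction of the map to the plane and the proofs of Theorems \ref{twelve} and \ref{six} and Corollary \ref{excess}. Theorems \ref{onecolor} and \ref{heavy} are proved in Section \ref{sectionheavy}.

\section{Background}\label{background}

We denote the colors by $1,2,3$, read modulo $3$, and we identify a face with its set of vertices. Every vertex lies on exactly one face of each color. An edge is given the color that appears on neither of its sides. Thus every vertex $v$ has one edge of each color $c$, and we write $v^c$ for the other endpoint of this edge. The vertices $v$ and $v^c$ lie on the same face of color $c+1$ and on the same face of color $c+2$. The boundary of a face of color $c$ is a cycle whose edges alternate between the colors $c+1$ and $c+2$.

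The three colors occur around $v$ and around $v^c$ in opposite cyclic orders. We call a vertex \emph{black} if this order is the same as at $\infty$, and \emph{white} otherwise. Every edge then joins a black vertex to a white one. Since the edges of one color form a perfect matching, there are $(n-1)/2$ black qubits. By Euler's formula $G$ has $(n+5)/2$ faces, so there are also $(n-1)/2$ checks.

Let $F_c$ be the face of color $c$ containing $\infty$. The set $S_c=F_c\setminus\{\infty\}$ is the \emph{side} of color $c$. We say that a set of qubits is \emph{logical} if it has odd size and meets every check in an even number of vertices, so that $d$ is the least size of a logical set. We write
$$d=2t+1.$$
Any two faces meet in an even number of vertices. Indeed, faces have even size, distinct faces of the same color are disjoint, and faces of different colors meet in a union of edges of the third color. Hence every side is logical, and
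\begin{equation}\label{sides}
|S_c|\geq 2t+1.
\end{equation}

For completeness we recall why $d$ is the distance of the quantum code. Let $C\subset\mathbb{F}_2^n$ be the span of the checks, so that $C\subset C^\perp$. Suppose some family of checks covers every vertex an even number of times. If it contains no face at $v$, then it contains no face at a neighbor of $v$. Starting from $\infty$ we find that the family is empty. Therefore $\dim C=(n-1)/2$ and $\dim C^\perp/C=1$. The elements of $C$ have even size and the sides have odd size, so $C^\perp\setminus C$ consists exactly of the logical sets.

Checks of weight $2$ are often excluded from the definition, and they play no role:

\begin{lemma}\label{digons}
A triangular color code with a check of weight $2$ can be turned into one with the same distance and two fewer qubits, by deleting this check and without increasing the weight of any other check.
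\end{lemma}

\begin{proof}
Let $\{u,v\}$ be such a check and $c$ its color. Since $G$ is connected and contains the further vertex $\infty$, the vertices $u^c$ and $v^c$ are different from $u$ and $v$. They are also different from each other, as one is black and one is white. Delete $u$ and $v$ and join $u^c$ to $v^c$ by an edge of color $c$. The check $\{u,v\}$ disappears, the two other faces containing $u$ each lose both $u$ and $v$, and all remaining faces are unchanged. A logical set of the old code contains both or neither of $u,v$, and removing them gives a logical set of the new code. Conversely, every logical set of the new code is logical for the old one.
\end{proof}

Each qubit lies on three faces, so the weights of the checks add up to $3n-|S_1|-|S_2|-|S_3|$. Using \eqref{sides} and the fact that there are $(n-1)/2$ checks, we get
\begin{equation}\label{euler}
\sum_{f}\Bigl(\frac{|f|}{2}-2\Bigr)\leq\frac{3n-3(2t+1)}{2}-(n-1)=\frac{n-1}{2}-3t.
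\end{equation}
Here and below, sums over $f$ run over the checks unless stated otherwise.

By a \emph{polygon} $P$ in $\mathbb{R}^2$ we mean a closed path made of finitely many directed segments, its \emph{steps}. A polygon may cross itself, and steps may have length zero. We write $\omega_P(z)$ for the winding number of $P$ around a point $z$ not on $P$, and define the \emph{mass} of $P$ by
$$M(P)=\int_{\mathbb{R}^2}|\omega_P|.$$
The number $2\pi\omega_P(z)$ is the sum of the signed angles under which the steps are seen from $z$. Consequently, if two families of polygons have the same steps, counted with multiplicity, then their winding numbers have the same sum almost everywhere.

\begin{lemma}\label{mass}
Suppose the first coordinate has total variation $2p$ along a polygon $P$, and the second coordinate stays in an interval of length $h$. Then $M(P)\leq ph$. The same holds with the two coordinates exchanged.
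\end{lemma}

\begin{proof}
Let $N(x)$ be the number of steps crossing the vertical line with first coordinate $x$. On a generic such line $\omega_P$ vanishes outside an interval of length $h$ and changes by $\pm1$ for each crossing, so $|\omega_P|\leq N(x)/2$. Since $\int N(x)\,dx=2p$, the claim follows.
\end{proof}

Note also that the range of a coordinate along a polygon, meaning the difference between its maximum and its minimum, is at most half of its total variation.

\section{Proof of Theorems \ref{twelve} and \ref{six}}\label{sectionproof}

\subsection{Constructing the heights}\label{heights}

For each color $c$ let $G_c$ be the following graph, a \emph{shrunk lattice} in the terminology of \cite{BM1}. Its vertices are the faces of color $c$. For every edge of $G$ of color $c$ that does not contain $\infty$, it has an edge joining the faces of color $c$ that contain the two endpoints.

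For a vertex $v$ of $G$, consider the distance in $G_c$ from $F_c$ to the face of color $c$ containing $v$. We define the \emph{height} $x_c(v)$ to be the minimum of this distance and $t$.

\begin{lemma}\label{tripod}
The heights have the following properties.
\begin{enumerate}[(i)]
\item $x_c$ is constant on each face of color $c$ and vanishes on $F_c$.
\item Along an edge of color $c$ only $x_c$ can change, and it changes by at most $1$ unless the edge contains $\infty$.
\item $x_1(v)+x_2(v)+x_3(v)\geq t$ for every qubit $v$.
\end{enumerate}
In particular, at the vertex $\infty^c$ the height $x_c$ equals $t$ and the other two heights vanish.
\end{lemma}

\begin{proof}
Properties (i) and (ii) are immediate. In (iii) we may assume that all three heights are less than $t$, so that they are actual distances. For each $c$ choose a path of length $x_c(v)$ in $G_c$ from the face containing $v$ to $F_c$. Every edge of the three paths corresponds to a pair of adjacent qubits. Let $Z$ be the symmetric difference of $\{v\}$ and all of these pairs; this is a string-net as in \cite{BM1}.

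A pair coming from an edge of color $c$ meets every face of the other two colors evenly. Hence the parities of $Z$ on the faces of color $c$ are determined by $v$ and the $c$-th path, and $F_c$ is the only face of color $c$ that $Z$ meets in an odd number of vertices. The faces of one color partition the vertices, so $|Z|$ is odd. Thus $Z$ is logical, and
$$2t+1\leq|Z|\leq1+2\bigl(x_1(v)+x_2(v)+x_3(v)\bigr).$$
The last claim follows from (i) and (iii), since $\infty^c$ lies on $F_{c+1}$ and $F_{c+2}$.
\end{proof}

Now set $u_1=(0,1)$, $u_2=(1,0)$ and $u_3=(-1,-1)$, so that
\begin{equation}\label{basis}
u_1+u_2+u_3=0\qquad\text{and}\qquad\det(u_c,u_{c+1})=-1\quad\text{for all }c.
\end{equation}
We map the qubits to the plane by
$$\phi(v)=x_1(v)u_1+x_2(v)u_2+x_3(v)u_3.$$
Let $\Delta$ be the open triangle with vertices $\phi(\infty^c)=tu_c$. It has area $3t^2/2$.

\subsection{The proof}\label{proofs}

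Define $a(1)=a(2)=0$ and $a(3)=1/2$, and let
$$a(k)=k-2\quad\text{for }4\leq k\leq6,\qquad a(k)=\frac{k^2}{8}\quad\text{for }k\geq7.$$
The main step is to cover $\Delta$ by one piece of area at most $1/2$ for each black qubit and one piece of area at most $a(|f|/2)$ for each check $f$. This gives:

\begin{prop}\label{areaprop}
Every triangular color code of distance $2t+1$ satisfies
$$\frac{3t^2}{2}\leq\frac{n-1}{4}+\sum_f a\Bigl(\frac{|f|}{2}\Bigr).$$
\end{prop}

We first deduce the results stated in the introduction, and prove the proposition in Section \ref{areas}.

\begin{proof}[Proof of Theorems \ref{twelve} and \ref{six}]
Suppose all checks have weight at most $w$, and let $\alpha\geq0$ be such that
\begin{equation}\label{alpha}
a(k)\leq\alpha(k-2)\qquad\text{for }2\leq k\leq w/2.
\end{equation}
We claim that
\begin{equation}\label{master}
n\geq1+\frac{6t^2+12\alpha t}{1+2\alpha}.
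\end{equation}
By repeated use of Lemma \ref{digons} we may assume that every check has weight at least $4$. Proposition \ref{areaprop}, \eqref{alpha} and \eqref{euler} then give
$$\frac{3t^2}{2}\leq\frac{n-1}{4}+\alpha\Bigl(\frac{n-1}{2}-3t\Bigr),$$
which is \eqref{master}.

For $w=12$ we can take $\alpha=1$, and obtain $n\geq2t^2+4t+1=(d^2+2d-1)/2$. For $w=6$ we can take $\alpha=1/2$, and obtain $n\geq3t^2+3t+1=(3d^2+1)/4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{excess}]
Again we may assume that there are no checks of weight $2$, since removing them increases neither $n$ nor the sum in the statement. For $2\leq k\leq6$ we have $a(k)\leq k-2$, and for $k\geq7$ we have $a(k)=k-2+(2k-8)^2/32$. Hence Proposition \ref{areaprop} and \eqref{euler} give
$$\frac{3t^2}{2}+3t\leq\frac{3(n-1)}{4}+\frac1{32}\sum_{|f|\geq14}(|f|-8)^2,$$
and we multiply by $4/3$.
\end{proof}

\subsection{Estimating the areas}\label{areas}

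For each black vertex $b$ and each color $c$, draw an \emph{arrow} from $b^{c+1}$ to $b^{c+2}$. It cuts off the corner at $b$ from the face of color $c$ containing $b$. We group the arrows into closed cycles in two ways:
\begin{enumerate}[(i)]
\item The three arrows of a black vertex $b$ form the cycle $b^1\to b^2\to b^3\to b^1$.
\item The arrows in a face $f$ form a cycle of length $|f|/2$ through the white vertices of $f$. To see this, let $c$ be the color of $f$ and walk around $f$ in the direction in which the edges of color $c+1$ go from white to black. All the arrows in $f$ point in this direction.
\end{enumerate}
The endpoints of the arrows are white, so they are qubits, and $\phi$ turns each arrow into a directed segment in the plane. For a black qubit $b$ let $T_b$ be the polygon obtained from (i), and for a check $f$ let $P_f$ be the polygon obtained from (ii).

If we omit the arrow of $\infty$ from the cycle in $F_c$, we are left with a path from $\infty^{c+2}$ to $\infty^{c+1}$. The images of these three paths fit together into a polygon $\Gamma$ running from $tu_3$ to $tu_2$ to $tu_1$ and back to $tu_3$. Every arrow of a black qubit occurs once among the $T_b$, and once among the $P_f$ and $\Gamma$. Therefore
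\begin{equation}\label{winding}
\omega_\Gamma=\sum_b\omega_{T_b}-\sum_f\omega_{P_f}
\end{equation}
almost everywhere, where $b$ runs over the black qubits. We consider the three kinds of polygons in turn.

\begin{lemma}\label{degree}
We have $\omega_\Gamma=1$ on $\Delta$.
\end{lemma}

\begin{proof}
By Lemma \ref{tripod}, the map $\phi$ sends the side $S_c$ into the convex set
$$K_c=\{\lambda u_{c+1}+\mu u_{c+2}\,:\,\lambda,\mu\geq0,\ \lambda+\mu\geq t\},$$
which is disjoint from $\Delta$. The part of $\Gamma$ from $tu_{c+2}$ to $tu_{c+1}$ lies in $K_c$ and can be straightened there. So, in the complement of $\Delta$, the polygon $\Gamma$ is homotopic to the triangle with consecutive vertices $tu_3,tu_2,tu_1$. By \eqref{basis} this triangle is oriented counterclockwise.
\end{proof}

The sign in Lemma \ref{degree} matters, because the next estimate is one-sided.

\begin{lemma}\label{triangle}
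For every black qubit $b$ we have $\int_\Delta\omega_{T_b}\leq1/2$.
\end{lemma}

\begin{proof}
Since $b$ and $\infty$ are both black, no edge at $b$ contains $\infty$. By Lemma \ref{tripod},
\begin{equation}\label{steps}
\phi(b^c)=\phi(b)+s_cu_c\qquad\text{with }s_c\in\{-1,0,1\}.
\end{equation}
By \eqref{basis} the signed area of the triangle $T_b$ is
$$\frac12\sum_{c}s_cs_{c+1}\det(u_c,u_{c+1})=-\frac{s_1s_2+s_2s_3+s_3s_1}{2}.$$
The integer $s_1s_2+s_2s_3+s_3s_1$ equals $\frac12\bigl((s_1+s_2+s_3)^2-s_1^2-s_2^2-s_3^2\bigr)\geq-\frac32$, so it is at least $-1$. Hence the signed area is at most $1/2$. If it is positive, then $\omega_{T_b}$ is the indicator function of a set of area at most $1/2$. Otherwise $\omega_{T_b}\leq0$.
\end{proof}

\begin{lemma}\label{king}
A polygon $P$ with $k$ steps, each a vector in $\{-1,0,1\}^2$, has $M(P)\leq a(k)$.
\end{lemma}

\begin{proof}
If $k\leq2$, then $P$ lies in a line and has mass $0$. If $k=3$, then any two vertices differ by at most $1$ in each coordinate. So $P$ is a triangle contained in a unit square, and $M(P)\leq1/2$.

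In general, translate $P$ so that its vertices are integer points, and let $Q$ be its image under $(x,y)\mapsto(x+y,x-y)$. Then $M(Q)=2M(P)$, the two coordinates of each vertex of $Q$ are integers of the same parity, and each step of $Q$ has $\ell^1$-length at most $2$. Let $2p$ and $2q$ be the total variations of the two coordinates along $Q$. Then $p$ and $q$ are integers with $p+q\leq k$, and Lemma \ref{mass} gives
$$M(P)=\frac{M(Q)}{2}\leq\frac{pq}{2}\leq\frac12\Bigl\lfloor\frac{k^2}{4}\Bigr\rfloor.$$
This proves the lemma for $k=4$, for $k=5$ and for $k\geq7$. It also proves it for $k=6$, unless $p=q=3$.

So suppose $p=q=3$. We must show that $M(Q)\leq8$. If one of the coordinates has range at most $2$, then $M(Q)\leq6$ by Lemma \ref{mass}. Otherwise the bounding box of $Q$ is a square of side $3$ with integer corners. Each generic vertical line through the box is crossed at least twice. As the total horizontal variation is $6$, it is crossed exactly twice, and so $|\omega_Q|\leq1$ almost everywhere. Because $3$ is odd, two opposite corners of the box have coordinates of different parities and hence are not vertices of $Q$. The convex hull of $Q$ therefore misses, at each of these two corners, a right triangle with legs of length $1$. Thus $M(Q)\leq9-\frac12-\frac12=8$.
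\end{proof}

\begin{proof}[Proof of Proposition \ref{areaprop}]
Let $f$ be a check of color $c$. By \eqref{steps}, every step of $P_f$ has the form $s_{c+2}u_{c+2}-s_{c+1}u_{c+1}$ with coefficients in $\{-1,0,1\}$. By \eqref{basis}, passing to coordinates in the basis $u_{c+1},u_{c+2}$ preserves mass. Lemma \ref{king} therefore gives $M(P_f)\leq a(|f|/2)$. Integrating \eqref{winding} over $\Delta$ and applying Lemmas \ref{degree} and \ref{triangle}, we obtain
$$\frac{3t^2}{2}=\int_\Delta\omega_\Gamma\leq\sum_b\int_\Delta\omega_{T_b}+\sum_fM(P_f)\leq\frac{n-1}{2}\cdot\frac12+\sum_fa\Bigl(\frac{|f|}{2}\Bigr),$$
as claimed.
\end{proof}

\section{Heavy checks}\label{sectionheavy}

We begin with Theorem \ref{onecolor}. Here we keep only two of the heights, which collapses all the faces of two of the colors.

\begin{lemma}\label{rook}
Let $P$ be a polygon with $2k\leq8$ steps, alternately horizontal and vertical, each of length $0$ or $1$. Then $M(P)\leq k/2$.
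\end{lemma}

\begin{proof}
The total variation of each coordinate is an even integer not exceeding $k$. Lemma \ref{mass} gives $M(P)\leq\lfloor k/2\rfloor^2$, which suffices for $k\leq3$. Let $k=4$. If one of the coordinates has range at most $1$, then Lemma \ref{mass} gives $M(P)\leq2$. Otherwise all eight steps have length $1$, and the signs of the horizontal steps, as well as those of the vertical steps, are $+,+,-,-$ in cyclic order. Start at the first of the two positive horizontal steps and, reflecting if necessary, assume that the next vertical step is positive. Up to translation the vertices of $P$ are then one of the two sequences
\begin{gather*}
(0,0),(1,0),(1,1),(2,1),(2,2),(1,2),(1,1),(0,1),\\
(0,0),(1,0),(1,1),(2,1),(2,0),(1,0),(1,-1),(0,-1).
\end{gather*}
In both cases $P$ goes once around each of two unit squares with a common corner, and $M(P)=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onecolor}]
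Say the checks of color $3$ have weight at most $8$, and put $\psi(v)=(x_1(v),x_2(v))$ for every vertex $v$, including $\infty$. Direct the edges of color $1$ from black to white and the edges of color $2$ from white to black. The boundary of each face $f$ of color $3$ becomes a directed cycle, which $\psi$ maps to a polygon $R_f$. These cycles use every edge of color $1$ or $2$ exactly once.

We regroup the same steps. Each edge of color $1$ lies on exactly one face of color $2$. The other edges of that face have color $3$, and $\psi$ collapses them. So the images of the edges of color $1$ in that face form a polygon. It lies in a horizontal line, because $x_2$ is constant on the face. In the same way, the images of the edges of color $2$ form polygons lying in vertical lines. Hence
\begin{equation}\label{cancel}
\sum_f\omega_{R_f}=0
\end{equation}
almost everywhere, where this sum runs over all faces of color $3$, including $F_3$.

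By Lemma \ref{tripod}, the polygon $R_{F_3}$ goes straight from $(0,0)$ to $(t,0)$, continues to $(0,t)$ along the integer grid inside the convex set $\{x,y\geq0,\ x+y\geq t\}$, and returns straight to $(0,0)$. It has winding number $1$ on the open triangle with these three vertices. Since it runs along the grid, it has winding number $1$ on all the $t(t+1)/2$ open unit squares of the grid that meet this triangle. The checks of color $3$ partition the qubits outside $S_3$, and Lemma \ref{rook} applies to each of them. From \eqref{cancel} and \eqref{sides} we get
$$\frac{t(t+1)}{2}\leq\sum_{f\text{ a check of color }3}M(R_f)\leq\frac{n-|S_3|}{4}\leq\frac{n-2t-1}{4},$$
that is, $n\geq2t^2+4t+1$.
\end{proof}

We turn to the examples. Call a triangular color code \emph{equilateral} if each of its three sides has exactly $d$ qubits. The square-octagon codes are equilateral \cite[Section III.A]{LAR}.

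\begin{lemma}\label{concat}
Let $A$ and $A'$ be equilateral triangular color codes with $n$ and $n'$ qubits, distances $d$ and $d'$, and checks of weight at most $w$ and $w'$. Then there is an equilateral triangular color code $A\circ A'$ with $nn'$ qubits, distance $dd'$, and checks of weight at most $\max\{wd',w'\}$.
\end{lemma}

\begin{proof}
Let $(G,\infty)$ and $(G',\infty')$ be the two graphs. Replace a small disk around each qubit $v$ of $G$ by a copy of the complement of a small disk around $\infty'$ in the sphere containing $G'$, joining the loose edges of equal color. The cyclic orders of the colors can be matched by reflecting the copy when necessary. The result is a connected cubic graph in the sphere with properly colored faces.

Its checks are of two kinds. There are the checks of $A'$ in every copy. In addition, for each check $f$ of $A$, of color $c$ say, there is the union of the sides of color $c$ of the copies at the vertices of $f$, which has weight $|f|d'$. Similarly each side of the new code has $dd'$ qubits.

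Suppose a set $Z$ of qubits meets all checks of the first kind evenly. Each copy is partitioned by its checks of color $c$ and its side of color $c$, so $Z$ has the same parity on this side as on the whole copy. It follows that $Z$ is logical if and only if the copies in which it has odd size form a logical set of $A$. In each of those copies $Z$ is a logical set of $A'$. Thus logical sets have size at least $dd'$, and choosing smallest logical sets in $A$ and in $A'$ gives one of exactly this size.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heavy}]
Write $A_d$ for the square-octagon code of distance $d$. The code $A_3$ has $7$ qubits and checks of weight $4$, and $A_5$ has $17$ qubits. By Lemma \ref{concat}, the code $A_3\circ A_5$ has $119$ qubits, distance $15$ and checks of weight at most $20$. The code $A_d\circ A_3$ has $7(d^2+2d-1)/2$ qubits, distance $3d$ and checks of weight at most $24$. Letting $d\to\infty$ shows that $c(24)\leq7/18$.

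Next, start from $A_d$ and apply the operation $A\mapsto A\circ A_5$ a total of $j$ times. The resulting code has $17^j(d^2+2d-1)/2$ qubits, distance $5^jd$ and checks of weight at most $8\cdot5^j$. Given $w\geq12$, choose $j\geq0$ with $8\cdot5^j\leq w<40\cdot5^j$. Since $17/25<5^{-1/5}$, letting $d\to\infty$ gives
$$c(w)\leq\frac12\Bigl(\frac{17}{25}\Bigr)^j\leq\frac12\Bigl(\frac{40}{w}\Bigr)^{1/5}\leq\frac{2}{w^{1/5}}.$$

For the lower bound put $\alpha=(w+6)/16$. Then $\alpha\geq1$, so \eqref{alpha} holds for $k\leq6$. For $7\leq k\leq w/2$ it holds because $k^2\leq(k+3)(k-2)$ and $(k+3)/8\leq\alpha$. Now \eqref{master} gives
$$n\geq\frac{6t^2+12t+3}{1+2\alpha}\geq\frac{3(2t+1)^2}{2(1+2\alpha)}=\frac{12\,d^2}{w+14},$$
which completes the proof.
\end{proof}

The code $A_3\circ A_3$ has $49$ qubits, distance $9$ and checks of weights $4$ and $12$, so the square-octagon codes are not the only ones attaining the bound of Theorem \ref{twelve}. We do not know whether that bound remains valid for checks of weight at most $14$, $16$ or $18$, nor at what rate $c(w)$ decays. The optimal constant for color codes with many logical qubits also remains open.

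\end{document}
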